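\documentclass[rsi,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nb}{\bar n}
\newcommand{\Dd}{\mathcal D^\dagger}

\begin{document}

\title{The Echo Latch: A Pulse Sequence for Near-Optimal Qubit Readout Without a Quantum Amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single-shot readout without a quantum amplifier is limited by qubit decay during the long integration that amplifier noise requires. The QICK Box recently reached 91.7\% fidelity in this regime. In this paper, we show that qubit decay need not limit the integration time. We introduce the echo latch, an open-loop sequence of resonator displacements and under-rotated echo pulses that makes an ordinary linear readout resonator bistable. In the dispersive model with at most $\nb$ photons on average, we prove that its readout error is $1/(\chi T_1\sqrt{\nb})$ up to a polylogarithmic factor. The detection efficiency $\eta$ enters only inside the logarithm. We also prove that no feedback protocol, with any detector, improves on this by more than a polylogarithmic factor. By contrast, any combination of filtering, adaptive resonator drives and conditional $\pi$ pulses has an error at least of order $\min\{1,1/(\chi T_1\sqrt{\eta\nb})\}$. The results are analytical, assume fast pulses, and establish an advantage at large photon number.
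\end{abstract}

\maketitle

\section{Introduction}

Dispersive readout maps a qubit state onto the field of a linear resonator, whose output is then integrated against amplifier noise. With only a high-electron-mobility transistor (HEMT) amplifier in the cryostat, the QICK Box reached a signal-to-noise ratio (SNR) of 4.4 in $\tau_{\rm ro}=5.6\,\mu$s and a fidelity of $(91.7\pm0.4)\%$~\cite{QICKBox}. The largest error came from relaxation, with $T_1=58.3\,\mu$s.

Better signal processing~\cite{Gambetta2007,Ng2014,Johnson2026} recovers only part of this error. For an undriven, decaying qubit and an instantaneous detector with white Gaussian noise, Bugu~\cite{Bugu2026} showed that the best filter over an unlimited window gives
\begin{equation}\label{eq:passive}
F=\frac{\nu^\nu e^{-\nu}}{\Gamma(1+\nu)},\qquad
\nu=\frac{2\tau_{\rm ro}}{\mathrm{SNR}^2\,T_1}.
\end{equation}
For the values above this is 95.1\%. Further gains have come from adaptive permutations of the levels~\cite{Geller2022}, from higher levels~\cite{DAnjou2017,Elder2020}, and from latching the result in a bistable oscillator. Such latches use an added Josephson element~\cite{Siddiqi2006,Mallet2009,Andersen2016} or the Jaynes--Cummings nonlinearity beyond the dispersive regime~\cite{Reed2010,Ginossar2010}.

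In this paper, we build a latch from the dispersive interaction alone. Its only nonlinear element is the noisy two-level qubit being measured, and it needs no active reset or feedback. We prove that the latch outlives the qubit and that its readout error is nearly the smallest the dispersive interaction allows.

\section{The Echo Latch}

\subsection{Readout model}\label{sec:model}

The qubit and resonator obey
\begin{align}
\dot\rho&=-i[H,\rho]+\kappa\mathcal D[a]\rho+\sum_k\mathcal D[L_k]\rho,\label{eq:model}\\
H&=\chi\sigma_z a^\dagger a+\mathcal E(t)a^\dagger+\mathcal E^*(t)a+H_q(t),\nonumber
\end{align}
where $\chi,\kappa>0$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The $L_k$ are arbitrary qubit operators, so they cover relaxation, heating and dephasing. We set $\gamma=\sum_k\|L_k\|^2$, which is $1/T_1$ for relaxation alone.

The controls are the resonator drive $\mathcal E$ and the qubit drive $H_q$, and instantaneous pulses are allowed. The resonator starts in vacuum. The photon budget is $\av{a^\dagger a}\le\nb$ at all times and for both preparations, with $\nb\ge1$.

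The amplifier chain records each quadrature with efficiency $0<\eta\le1/2$. The I record is
\begin{equation}\label{eq:record}
dy=\sqrt{\eta\kappa}\,\av{a+a^\dagger}_y\,dt+dW,
\end{equation}
where $\av{\cdot}_y$ is conditioned on the past record and $W$ is a standard Wiener process~\cite{WisemanMilburn}. As in Ref.~\cite{QICKBox}, the fidelity is the contrast $F=1-\Pr(e|g)-\Pr(g|e)$. State preparation is taken to be perfect.

\subsection{Pulse sequence architecture}\label{sec:sequence}

The sequence alternates between two settings, each lasting a short time $\tau$. The drive offsets the resonator field by $\pm iB$. Qubit pulses orient the dispersive axis, in the frame that follows the pulses, along
\[
\hat u_\pm=\cos\vartheta\,\hat x\pm\sin\vartheta\,\hat w ,
\]
where $\hat w$ is a unit vector in the $yz$ plane. Each switch therefore rotates the qubit by $2\vartheta$. Between pulses we apply the detuning $H_q=-\chi(\alpha^2+B^2)\sigma_z$, with $\alpha(t)$ real. In the frame that follows the pulses and offsets,
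\begin{equation}\label{eq:Hpm}
H_\pm=\chi\,(\hat u_\pm\cdot\vec\sigma)\,(a^\dagger a-\alpha^2\pm Bp),
\quad p=i(a^\dagger-a).
\end{equation}
The offsets are imaginary, so Eq.~\eqref{eq:record} is unchanged.

As $\tau\to0$, the two generators are replaced by their average~\cite{Haeberlen1968}; we justify this limit in Sec.~\ref{sec:analysis}. The averaged qubit noise has the same $\gamma$. For any $R\ge1$, we can choose $B$ and $\hat w$ so that the averaged Hamiltonian is
\begin{equation}\label{eq:latch}
\bar H=J\sigma_x(a^\dagger a-\alpha^2)+(RJ\alpha\,\sigma_y+v\,\sigma_z)\,p .
\end{equation}
Here $J=\chi\cos\vartheta$, $v=\dot\alpha+\kappa\alpha/2$, and
\begin{equation}\label{eq:B}
\chi B\sin\vartheta=\sqrt{R^2J^2\alpha^2+v^2}.
\end{equation}
A readout has three stages.

\begin{itemize}
\item[1.] \textit{Write.} Full $180^\circ$ echoes give $J=0$ and $\bar H=\chi B\sigma_zp$. This is the echoed conditional displacement of Refs.~\cite{Campagne2020,Eickbusch2022}, used here as in longitudinal readout~\cite{Didier2015}. Without qubit noise, it prepares $\ket{e,\alpha_0}$ or $\ket{g,-\alpha_0}$ in a time $t_0$.

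\item[2.] \textit{Grow.} The pulses are reduced to $120^\circ$, so that $J=\chi/2$. The amplitude rises from $\alpha_0$ to $\alpha_1$ at the rate $\dot\alpha=\kappa\alpha/2$.

\item[3.] \textit{Hold.} With the same $J$, the amplitude stays at $\alpha_1$ for a time $T$. The controller integrates $Y=\int dy$ over this stage and reports $e$ if $Y>0$.
\end{itemize}

\paragraph{Latching mechanism.}
The case $R=1$ shows why the sequence corrects errors. The terms proportional to $J$ factor as
\[
H_J=J\sigma_-(a^\dagger+\alpha)(a-\alpha)+\text{h.c.},
\]
so $\ket{e,\alpha}$ and $\ket{g,-\alpha}$ are exact solutions without qubit noise. Near $+\alpha$, $H_J$ turns a flipped qubit back to $\ket e$ and adds one photon on top of the coherent state. That photon then leaks out. The same happens near $-\alpha$ with $e$ and $g$ exchanged. This is resonator-assisted cooling~\cite{Murch2012}, with the target state selected by the field itself.

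Squaring $H_J$ gives
\[
H_J^2/J^2=(a^{\dagger2}-\alpha^2)(a^2-\alpha^2)+(a^\dagger-\alpha\sigma_z)(a-\alpha\sigma_z),
\]
whose first term is the Kerr-cat double well~\cite{Grimm2020}. A related square root of that Hamiltonian, based on engineered two-photon exchange, was proposed for cat qubits in Ref.~\cite{Gautier2022}. Below we take $R$ large, so that the confining force dominates resonator damping at any ratio $\chi/\kappa$.

\subsection{Latch characterization}\label{sec:char}

We now bound the spread of the field during stages 2 and 3, to all orders in the qubit noise. Assume $\gamma\le\kappa$. Let $K\ge2$ be a large absolute constant, let $m\ge K$ be an integer, and set
\begin{equation}\label{eq:params}
\begin{aligned}
R&=Km(1+\kappa/\chi), & \mu&=KRm,\\
M&=\lceil16\mu\rceil, & \alpha_0&=KR^{3/2}M^{1/2}.
\end{aligned}
\end{equation}
In this subsection, the constants in $O(\cdot)$ are absolute and independent of $K$.

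The reflection $\sigma_x(-1)^{a^\dagger a}$ preserves $\bar H$ and $\gamma$, exchanges the two preparations, and reverses the record. It is therefore enough to start from $\ket{e,\alpha_0}$.

\subsubsection{Single-well Hamiltonian}

Passing to $b=a-\alpha(t)$ replaces $\mathcal D[a]$ by $\mathcal D[b]$ and adds $-vp$ to $\bar H$. Define a squeezed mode $c$ by
\[
b+b^\dagger=\sqrt R\,(c+c^\dagger),\qquad p=i(c^\dagger-c)/\sqrt R .
\]
The Hamiltonian becomes $2J\alpha\sqrt R\,h$, where
\begin{align}
h&=h_0-i\epsilon\,\Pi_g(c^\dagger-c)+\frac{\sigma_x\,b^\dagger f\,b}{2\alpha\sqrt R},\label{eq:h}\\
h_0&=\sigma_-c+\sigma_+c^\dagger,\nonumber
\end{align}
and $f=1$. Here $\Pi_g$ projects onto $\ket g$. The ratio $\epsilon=v/(RJ\alpha)\le2/(Km)$ is constant within each stage.

We remove the second well by replacing $f$ with a function of $c^\dagger c$ that equals 1 up to $M$, falls linearly to 0 at $2M$, and vanishes beyond. We call this the single-well model, and undo the replacement in Sec.~\ref{sec:analysis}. In both models, the unbounded terms that change the photon number are linear in the field, so all photon-number moments remain finite.

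The operator $N=h_0^2=c^\dagger c+\Pi_g$ counts excitations in the well. With $S=N+\mu$, we will show that in the single-well model
\begin{equation}\label{eq:moment}
\av{S^m}\le16\,(2\mu)^m
\end{equation}
throughout stages 2 and 3, however long they last.

\subsubsection{Operator estimates}

Write $\|\psi\|_j=\|S^{j/2}\psi\|$. Suppose that an operator $Z$ changes $N$ by at most five and satisfies $\|Z\psi\|\le z\|\psi\|_k$. Then
\begin{equation}\label{eq:band}
\|Z\psi\|_j=O(z)\,\|\psi\|_{j+k},\qquad |j|\le m .
\end{equation}
To see this, split $ZS^{-k/2}$ into its at most eleven parts with a definite change of $N$. Each has norm at most $z$, and conjugation by $S^{j/2}$ multiplies that norm by at most $(1+5/\mu)^{m/2}=O(1)$. Every operator to which we apply Eq.~\eqref{eq:band} changes $N$ by at most five.

The adjoint loss generator is
\[
\Dd Z=\tfrac12\left(b^\dagger[Z,b]+[b^\dagger,Z]\,b\right).
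\]
Both $\|b\psi\|$ and $\|b^\dagger\psi\|$ are at most $\sqrt R\,\|\psi\|_1$. On states with $c^\dagger c\le2M+5$, both operators have norm $O(\sqrt{RM})$. Since the slope of $f$ is at most $1/M$,
\begin{equation}\label{eq:f}
\|[f,b]\|=O(\sqrt{R/M}),\qquad\|\Dd f\|=O(R).
\end{equation}
These bounds give three estimates.

\paragraph{Distance from $h_0$.}
Acting on $\psi$, the second term of Eq.~\eqref{eq:h} has norm at most $2\epsilon\|\psi\|_1$, and the third has norm $O(\sqrt{RM}/\alpha)\|\psi\|_1$. Both coefficients are $O(1/(Km))$. Since $h_0$ commutes with $S$ and $h_0^2+\mu=S$, Eq.~\eqref{eq:band} gives
\begin{equation}\label{eq:ladder}
\|(h\pm i\sqrt\mu)\psi\|_j=\left[1+O\!\left(\frac1{Km}\right)\right]\|\psi\|_{j+1}.
\end{equation}

\paragraph{Drift.}
For terms linear in the field, $\Dd Z=-Z/2$. Also, $\Dd(b^\dagger fb)=b^\dagger(\Dd f-f)b$. Hence
\begin{equation}\label{eq:drift}
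\partial_th+\kappa\Dd h=-\tfrac12\kappa h+\kappa r,
\end{equation}
with remainder
\[
r=\frac{\sigma_x}{2\alpha\sqrt R}\,b^\dagger\!\left[\Dd f-\left(\frac12+\frac{\dot\alpha}{\kappa\alpha}\right)f\right]b .
\]
By Eq.~\eqref{eq:f}, $\|r\psi\|=O(R\sqrt{RM}/\alpha)\|\psi\|_1=O(1/K)\|\psi\|_1$.

\paragraph{Diffusion.}
The commutator of $b$ with the linear part of $h$ has norm $O(\sqrt R)$. For the last term, $[b^\dagger fb,b]=-fb+b^\dagger[f,b]b$ has norm $O(R\sqrt{RM})=O(\alpha)$. Therefore
\begin{equation}\label{eq:diff}
\|[h,b]\|=O(\sqrt R).
\end{equation}

\subsubsection{Confinement}

Consider the Lyapunov operator
\[
V=(h^2+\mu)^m=(h-i\sqrt\mu)^m(h+i\sqrt\mu)^m .
\]
It commutes with the single-well Hamiltonian. For large $K$, applying Eq.~\eqref{eq:ladder} $m$ times gives
\begin{equation}\label{eq:equiv}
\tfrac12S^m\le V\le2S^m .
\end{equation}
We apply $\partial_t+\kappa\Dd$ to the $2m$ factors of $V$, using
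\[
\Dd(Z_1Z_2)=(\Dd Z_1)Z_2+Z_1\Dd Z_2+[b^\dagger,Z_1][Z_2,b].
\]
Each resulting product $Z$ is bounded through $|\av{\psi|Z|\psi}|\le\|\psi\|_j\|Z\psi\|_{-j}$, with $j=m$ or $m-1$. By Eq.~\eqref{eq:ladder}, all its unaltered factors together cost only $O(1)$. There are four contributions to $d\av V/dt$.

\begin{itemize}
\item \textbf{Damping:} Replacing one factor by $-\kappa h/2$ and summing over factors gives exactly $-\kappa m\av V+\kappa m\mu\av{V^{1-1/m}}$.
\item \textbf{Remainder:} The $2m$ terms with one factor replaced by $\kappa r$ total $O(\kappa m/K)\av{S^m}$.
\item \textbf{Vacuum noise:} There are $m(2m-1)$ terms with two factors replaced by commutators. By Eq.~\eqref{eq:diff}, they total $O(\kappa m^2R)\av{S^{m-1}}$. This is $O(\kappa m/K)\av{S^m}$ because $S\ge\mu$.
\item \textbf{Qubit noise:} Equation~\eqref{eq:band} applies to $L_k$ and $L_k^\dagger L_k$. These terms total $O(\gamma)\av{S^m}$, and $\gamma\le\kappa m/K$.
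\end{itemize}

We now fix $K$ so large that the last three contributions sum to at most $\kappa m\av V/2$. Jensen's inequality then gives
\[
\frac{d\av V}{dt}\le\kappa m\left(\mu\av V^{1-1/m}-\tfrac12\av V\right).
\]
Within a stage, $\av V$ therefore never exceeds the larger of $(2\mu)^m$ and its initial value.

Stage 2 starts with the qubit in $\ket e$ and $b$ in vacuum. Expanding $c$ in $b$ and $b^\dagger$ gives $\av{(c^\dagger c)^m}\le(mR)^m$. By Minkowski's inequality, $\av{S^m}\le(2\mu)^m$ initially, so $\av V\le2(2\mu)^m$ throughout stage 2. When $\epsilon$ changes at the start of stage 3, Eq.~\eqref{eq:equiv} shows that $\av V$ grows by at most a factor of 4. One more use of Eq.~\eqref{eq:equiv} proves Eq.~\eqref{eq:moment}.

\section{Echo latch readout}

\subsection{Single-shot readout results}\label{sec:results}

All three results concern the model of Sec.~\ref{sec:model}.

\paragraph{Result 1: the echo latch.}
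Let $0<\gamma\le\kappa$ and $\ell=1+\ln[\kappa\nb/(\eta\gamma)]$. There is a constant $C$, depending only on $\chi/\kappa$, such that for $\nb\ge C\ell^7$ an echo latch with finitely many pulses respects the photon budget and achieves
\begin{equation}\label{eq:R1}
1-F\le C\,\frac{\gamma\,\ell^{5/2}}{\chi\sqrt{\nb}} .
\end{equation}
Its duration is at most $C[\ell+\ell^3/(\eta\nb)]/\kappa$.

\paragraph{Result 2: all protocols.}
Let the qubit noise be relaxation, with $\chi T_1\sqrt{\nb}\ge1$. Allow any quantum measurement of the output field, and let both drives depend on earlier outcomes. Then
\begin{equation}\label{eq:R2}
1-F\ge\frac{3\times10^{-5}}{\chi T_1\sqrt{\nb}} .
\end{equation}

\paragraph{Result 3: protocols in the energy basis.}
Let the qubit noise be relaxation. Use linear detection of efficiency $\eta$, and restrict the qubit controls to $z$ rotations and $\pi$ pulses that exchange $g$ and $e$. Then, for any filter and any feedback on the pulses and resonator drive,
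\begin{equation}\label{eq:R3}
1-F\ge\min\left\{\frac1{10},\ \frac1{40\,\chi T_1\sqrt{\eta\nb}}\right\}.
\end{equation}

In Results 2 and 3 the controller may run on any finite clock, and the readout may last arbitrarily long.

For comparison with Ref.~\cite{QICKBox}, fix $\chi$, $\kappa$ and $T_1$. The reported linewidths give $\kappa T_1\approx150$--$220$, so relaxation is well within the hypothesis of Result 1. Now increase $\nb$ at fixed $\eta\nb$, which keeps the SNR of ordinary readout at 4.4. Equation~\eqref{eq:passive} stays at 95.1\%, and Result 3 keeps the error of every $\pi$-pulse feedback scheme above a positive constant. The error of the latch instead falls as $\nb^{-1/2+o(1)}$, and Result 2 shows that this exponent is optimal.

This comparison is asymptotic. The constants in our proof are large, and they do not certify a gain at the photon numbers where present transmons remain dispersive. Reference~\cite{QICKBox} does not report $\chi$ or $\nb$, and we claim no numerical fidelity for that device.

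\subsection{Sequence setup}\label{sec:setup}

We prove Result 1 with the parameters of Eq.~\eqref{eq:params} and
\[
m=\lceil K+4\ell\rceil,\quad
\alpha_1=\frac{\sqrt{\nb}}{R(3+2\chi/\kappa)},\quad
T=\frac{2m}{\eta\kappa\alpha_1^2}.
\]
From here on, constants in $O(\cdot)$ may depend on $\chi/\kappa$. We have $R=O(\ell)$ and $\alpha_0=O(\ell^{5/2})$, so $\nb\ge C\ell^7$ ensures $\alpha_0\le\alpha_1$.

Stage 1 uses $B=\sqrt{\nb}/2$. Since $R\ge2\kappa/\chi$, the amplitude grows at the rate $\dot\alpha=\chi B-\kappa\alpha/2\ge\chi\sqrt{\nb}/4$. Thus
\begin{equation}\label{eq:t0}
t_0\le\frac{4\alpha_0}{\chi\sqrt{\nb}} .
\end{equation}
Stages 2 and 3 together last
\begin{equation}\label{eq:TL}
T_L=\frac2\kappa\ln\frac{\alpha_1}{\alpha_0}+T
=\frac1\kappa\,O\!\left(\ell+\frac{\ell^3}{\eta\nb}\right).
\end{equation}

To check the photon budget, let $q=\av{a^\dagger a}^{1/2}$ in the frame of Eq.~\eqref{eq:Hpm}. For every $\tau$ we have $\dot q\le\chi B-\kappa q/2$, and the physical mean photon number is at most $(q+B)^2$. In stage 1, $q\le\chi Bt_0\le2\alpha_0\le\sqrt{\nb}/2$. Afterwards, Eq.~\eqref{eq:B} and $v\le RJ\alpha$ give $B\le R\alpha_1$, so
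\[
q+B\le2\alpha_0+(1+2\chi/\kappa)R\alpha_1\le\sqrt{\nb}.
\]

\subsection{Single-shot readout analysis}\label{sec:analysis}

We bound $\Pr(Y\le0)$ for the preparation $e$. The other preparation follows by reflection.

\paragraph{Write error.}
The qubit dissipator maps any state to an operator of trace norm at most $2\gamma$. By Duhamel's formula, the state after stage 1 is within trace distance $\gamma t_0$ of $\ket{e,\alpha_0}$. At this cost we may start stage 2 in that state.

\paragraph{Detection error.}
In the single-well model, Eq.~\eqref{eq:record} gives
\[
Y=\sqrt{\eta\kappa}\,T\,(2\alpha_1+\bar x)+W_T ,
\]
where $\bar x$ is the average of $\av{b+b^\dagger}_y$ over stage 3. If $Y\le0$, then either $W_T\le-\alpha_1\sqrt{\eta\kappa}\,T$ or $|\bar x|\ge\alpha_1$. The first event is a Gaussian deviation of $\sqrt{2m}$ standard deviations, with probability at most $e^{-m}$.

For the second event, $(b+b^\dagger)^2\le4RS$ and Jensen's inequality give $\mathbb E|\bar x|^{2m}\le(4R)^m\sup_t\av{S^m}$. Markov's inequality and Eq.~\eqref{eq:moment} then give
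\[
\Pr(|\bar x|\ge\alpha_1)\le16\,(8R\mu/\alpha_0^2)^m\le16\cdot8^{-m}.
\]

\paragraph{Escape error.}
The true and single-well Hamiltonians differ by $\Delta H=J\sigma_xb^\dagger(1-f)b$, which annihilates states with $c^\dagger c<M$. Include the output field and the qubit bath, so that both evolutions are unitary. Duhamel's formula bounds the distance between the two final state vectors by $\int\av{\Delta H^2}^{1/2}dt$, evaluated in the single-well model. This also bounds the change in the probability of any event. By Eq.~\eqref{eq:moment},
\begin{align*}
\av{\Delta H^2}&=O(J^2R^2)\,\av{S^2\,\mathbf 1_{S\ge M}}\\
&=O(J^2R^2M^2)\,\av{(S/M)^m}=O(J^2R^2M^2)\,8^{-m}.
\end{align*}
Restoring the second well thus costs $O(JRMT_L)\,e^{-m}$.

\paragraph{Total error.}
Adding the three errors for both preparations, and using $RM=O(m^3)$, we obtain
\begin{equation}\label{eq:total}
1-F\le2\gamma t_0+O(1+m^3\kappa T_L)\,e^{-m}.
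\end{equation}
By Eq.~\eqref{eq:TL}, the second term is $O(m^6e^{-m}/\eta)=O(e^{-2\ell}/\eta)=O(\gamma/(\kappa\nb))$. By Eq.~\eqref{eq:t0}, the first term has the size stated in Eq.~\eqref{eq:R1}.

\paragraph{Finite pulse spacing.}
It remains to pass from the averaged generator $\mathcal L$ to the pulsed generator $\mathcal L_\tau=\mathcal L+\xi(t)\mathcal L'$, where $\xi=\pm1$ is the square wave. The characteristic function $\mathbb E\,e^{i\lambda Y}$ is the final trace of $\rho$ when $i\lambda\sqrt{\eta\kappa}(a\rho+\rho a^\dagger)-\lambda^2\rho/2$ is added to the generator in stage 3. The resulting propagators $\mathcal U_\tau$ are trace-norm contractions, and
\[
\rho_\tau(t)-\rho(t)=\int_0^t\xi(s)\,\mathcal U_\tau(t,s)\,\mathcal L'\rho(s)\,ds .
\]
We integrate by parts within each stage. The primitive of $\xi$ is $O(\tau)$. The operators $\mathcal L'\rho$, $\mathcal L_\tau\mathcal L'\rho$ and $\partial_s(\mathcal L'\rho)$ have trace norms bounded independently of $\tau$, because the generators are polynomial in the field and all moments are finite. The difference is therefore $O(\tau)$ for each $\lambda$ at fixed parameters.

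Hence $Y$ converges in distribution. The event $Y\le0$ is closed, so its limiting upper probability obeys the same bound. A small enough $\tau>0$ gives Eq.~\eqref{eq:total} within a factor of 2, which proves Result 1.

\subsection{Fidelity-limiting mechanisms}

In this subsection $\gamma=1/T_1$, and $i\in\{g,e\}$ labels the preparation.

\subsubsection{Decay before the resonator responds}

We prove Result 2. Keep all outcomes in a register and purify the measurements. Move to the frame that removes the drive-induced field $A$ and all qubit rotations, including the Stark shift $\chi|A|^2\sigma_z$. The remaining coupling is
\[
H_I=\chi\,(\hat u\cdot\vec\sigma)\,(a^\dagger a+A^*a+Aa^\dagger).
\]
The decay operator is $\sqrt\gamma\,L$, where $L$ is a rotated $\sigma_-$. The quantities $A$, $\hat u$ and $L$ are functions of time and of the register entries written so far.

Let $G$ be the propagator without decay events, which is a contraction, and let $\psi_i$ be the unnormalized state that it produces. With $H_I$ and $\gamma$ set to zero, the state would be $\ket i\Phi$. Here $\Phi$ is independent of $i$ and has the resonator in vacuum. Define $t$ by $\chi\sqrt{\nb}\,t=\theta$, with $\theta=1/44^2$. Then $\gamma t\le\theta$.

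The budget gives $\|(a+A)\psi_i\|\le\sqrt{\nb}$. It follows that $d\|a\psi_i\|^2/ds\le2\chi\sqrt{\nb}\,\|a\psi_i\|$, so $\|a\psi_i\|\le\theta$ and $\|A\psi_i\|\le2\sqrt{\nb}$ for $s\le t$. Only the term $A^*a$ of $H_I$ changes the overlap $\av{i\Phi|\psi_i}$. Including decay, that overlap changes at a rate of at most $\chi\|A\psi_i\|+\gamma/2$. Hence
\begin{equation}\label{eq:close}
\|\psi_i(s)-\ket i\Phi(s)\|\le\sqrt{5\theta},\qquad s\le t .
\end{equation}

Everything after time $t$ defines a two-outcome measurement $\{E_g,E_e\}$ that commutes with the existing register entries. If $1-F>\theta$, Eq.~\eqref{eq:R2} already holds. Otherwise $\|E_j\psi_i(t)\|\le\sqrt\theta$ for $j\ne i$.

Now consider a decay at time $s\le t$. The qubit matrix elements $L_{ji}$ have modulus at most 1 and commute with $G(t,s)$. Three uses of Eq.~\eqref{eq:close} give, for $j\ne i$,
\[
\|G(t,s)L\psi_i(s)-L_{ji}\psi_j(t)-L_{ii}\psi_i(t)\|\le3\sqrt{5\theta}.
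\]
Every rotated $\sigma_-$ satisfies $|L_{ge}|+|L_{eg}|=1$. So for at least one preparation $i$, we have $\|L_{ji}\Phi\|\ge1/2$. For that preparation,
\[
\|E_jG(t,s)L\psi_i(s)\|\ge\tfrac12-4\sqrt{5\theta}-2\sqrt\theta\ge\tfrac14 .
\]
The histories with exactly one decay before $t$ therefore contribute at least $\gamma t/16$ to $1-F$. Since $\theta/16>3\times10^{-5}$, this proves Eq.~\eqref{eq:R2}.

\subsubsection{Decay before the amplifier resolves the signal}

We prove Result 3. Given the history of the qubit and the record, the qubit is in $g$ or $e$ and the resonator is in a coherent state. Let $\mathcal P_i$ be the law of the record. Let $\mathcal P_{i,s}$ be its law in a modified run that has no decay before $s$, an unannounced reset to $g$ at $s$, and normal evolution afterwards.

Given the record up to $s$, the real run avoids decay with weight at least $e^{-\gamma s}$. If its qubit is then in $g$, it continues as the modified run does. If its qubit is in $e$, a first decay at $s$, with weight $\gamma\,ds$, has the same effect. Integrating the two cases over $s\le t\le1/\gamma$ gives
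\begin{equation}\label{eq:dom}
\gamma\int_0^t\mathcal P_{i,s}\,ds\le e^{\gamma t}(\gamma t+1)\,\mathcal P_i\le2e\,\mathcal P_i .
\end{equation}

For a given record, let $z_i$ be the resonator amplitudes in the two modified runs. Set $\delta=z_e-z_g$ and $U=|\delta|^2+\kappa\int|\delta|^2dt'$. The drives are equal and cancel in $\delta$. Before $s$ the qubit states are opposite, so
\[
\dot\delta=\mp i\chi(\delta+2z_g)-\kappa\delta/2,
\]
which gives $\sqrt{U(s)}\le2\chi\int_0^s|z_g|\,dt'$.

After $s$ the two qubit histories have the same transition rates. We append them to the record, which can only increase the relative entropy. Along a common history, $U$ is constant.

The budget implies $\mathbb E|z_g|^2\le e\nb$ before $s$ in the modified run. The two records differ in drift by $2\sqrt{\eta\kappa}\,\delta$, so Girsanov's formula gives
\[
D(\mathcal P_{g,s}\|\mathcal P_{e,s})\le2\eta\,\mathbb E\,U(s)\le8e\,\eta\nb\chi^2s^2 .
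\]
By Pinsker's inequality, the two error probabilities of any test between these laws sum to at least $1-2\chi s\sqrt{e\eta\nb}$. Taking $t=\min\{1/\gamma,\,1/(4\chi\sqrt{\eta\nb})\}$ in Eq.~\eqref{eq:dom} gives
\[
1-F\ge\frac{\gamma t}{2e}\left(1-\frac{\sqrt e}{4}\right)\ge\frac{\gamma t}{10},
\]
which is Eq.~\eqref{eq:R3}.

\section{Conclusion}

We have presented the echo latch, which stores a readout result in a linear resonator using only the dispersive coupling and the two existing drives. Apart from an exponentially small term, qubit noise causes errors only during the short write stage. The price of amplifier noise falls from at least $\eta^{-1/2}$, for protocols that keep the qubit in its energy basis, to a polylogarithmic factor. Up to that factor, a fixed pulse sequence with a HEMT and a boxcar integrator matches the best feedback protocol with an ideal detector.

These results hold for a two-level qubit in the dispersive model with ideal pulses. The latch is not designed to preserve the qubit state, and we have not estimated the pulse rate it needs. Finding the smallest photon number and pulse rate at which it outperforms ordinary readout will require simulation and measurement.

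\end{document}
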